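\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\bsep}{\beta_{\rm sep}}

\title{Quadratic degree bounds for matrix semi-invariants up to finite codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R(n,m)$ be the ring of semi-invariants of $m$ complex $n\times n$ matrices. We show that its elements of degree $\leq 4n^2$ generate a subalgebra of finite codimension, and that for $m\geq 4$ its elements of degree $<n^2$ do not. The $k^{th}$ power of the determinantal line bundle on the corresponding moduli space is very ample for $k\geq 4n$, and a similar linear bound follows for every acyclic quiver. We also show that invariants of degree $\leq 4n^2$ separate closed orbits in every characteristic.
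\end{abstract}

\maketitle

\section{Introduction}\label{intro}
We work over $\C$, except in Sections~\ref{division} and~\ref{separation}, where any algebraically closed field is allowed.

\subsection{The ring $R(n,m)$}
By a \emph{tuple of size $n$} we mean an element $X=(X_1,\dots,X_m)$ of $\Mat_{n,n}^m$. For $g,h\in\Mat_{n,n}$, put $gXh=(gX_1h,\dots,gX_mh)$. The ring of matrix semi-invariants $R=R(n,m)$ consists of the polynomials $f$ with $f(gXh)=f(X)$ for all $g,h\in\SL_n$. Its nonzero graded pieces are the $R_{\ell n}$, $\ell\geq0$, and
\begin{equation}\label{weight}
f(gXh)=(\det g\det h)^\ell f(X)\qquad\text{for } f\in R_{\ell n} \text{ and } g,h\in\Mat_{n,n}.
\end{equation}
Since $R(n,1)=\C[\det X_1]$, we assume throughout that $m\geq2$.

\subsection{The quiver perspective}\label{quiver}
A tuple $X$ is a representation of the $m$-Kronecker quiver. A subrepresentation is a pair of subspaces $(V_0,V_1)$ with $X_qV_0\subseteq V_1$ for all $q$. A morphism $X\to X'$ is a pair of matrices $(\alpha,\beta)$ with $X'_q\alpha=\beta X_q$ for all $q$. A tuple of positive size is \emph{stable} if $\dim V_1>\dim V_0$ for each nonzero proper subrepresentation. A nonzero morphism between stable tuples is an isomorphism, and an endomorphism of a stable tuple is a scalar. As the ground field is algebraically closed, all of this persists over any extension field.

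For a tuple $W$ of size $k$, we write
$$X\otimes W=\sum_{q=1}^m X_q\otimes W_q,\qquad f_W(X)=\det(X\otimes W).$$
We view $X\otimes W$ both as an $n\times n$ array of $k\times k$ blocks and as the operator $z\mapsto\sum_qX_qzW_q^T$ on $\Mat_{n,k}$. Transposes of operators are taken with respect to the bilinear form $\langle w,z\rangle=\tr(w^Tz)$. Note that
\begin{equation}\label{pairing}
\langle w,(X\otimes W)z\rangle=\sum_q\langle w^TX_qz,\,W_q\rangle .
\end{equation}
The function $f_W(X)$ is multiplicative with respect to direct sums in each of $X$ and $W$. By \cite{DW}, \cite{DZ} and \cite{SVd}, the $f_W$ with $W$ of size $k$ span $R_{kn}$.

\subsection{Null cone}\label{nullcone}
The null cone $\mathcal N$ is the set of tuples at which all homogeneous invariants of positive degree vanish. Building on \cite{IQS}, Derksen and Makam proved the following in every characteristic.

\begin{theorem}[\cite{DM}]\label{DM}
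If $X\notin\mathcal N$ has size $n$, then for every positive integer $k\geq n-1$ there is a tuple $W$ of size $k$ such that $X\otimes W$ is invertible.
\end{theorem}

By \cite{King}, stable tuples lie outside $\mathcal N$, and for each $X\notin\mathcal N$ there is a direct sum of stable tuples at which every invariant takes the same value as at $X$. The isomorphism classes of such direct sums are the points of the moduli space $M(n,m)=\operatorname{Proj}R(n,m)$. This projective variety is usually singular. It carries the determinantal line bundle $\mathcal L$, and $H^0(\mathcal L^k)=R_{kn}$.

\subsection{Degree bounds}

\begin{definition}
Let $\C[R_{\leq N}]$ be the subalgebra of $R$ generated in degrees $\leq N$. We define
\begin{itemize}
\item $\beta(R)$ as the least $N$ for which $\C[R_{\leq N}]=R$;
\item $\beta_\infty(R)$ as the least $N$ for which $\C[R_{\leq N}]$ has finite codimension in $R$;
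\item $\bsep(R)$ as the least $N$ for which $\C[R_{\leq N}]$ separates any two tuples that $R$ separates.
\end{itemize}
\end{definition}

If $f^j$ and $f^{j+1}$ both agree at two points, then so does $f$. Hence $\bsep\leq\beta_\infty\leq\beta$. We recall the known bounds.

\begin{itemize}
\setlength\itemsep{6pt}
\item \textbf{Lower bounds.} Makam \cite{Mak} showed that $\beta(R(n,m))\geq n^2$ for $m\geq n^2$. Earlier, Domokos \cite{Dom} had found that $\beta(R(3,3))=9$.

\item \textbf{Generation.} Derksen and Makam \cite{DM} deduced from Theorem~\ref{DM} that $\beta(R(n,m))\leq\min(mn^4,n^6)$. For simultaneous conjugation, Razmyslov \cite{Raz} has the much smaller bound $n^2$.

\item \textbf{Separation.} By \cite{DM2}, $\bsep(R(n,m))$ is $O(n^3\log n)$ in characteristic $0$ and $O(n^4\log n)$ in general. The proof is a reduction to simultaneous conjugation that costs a factor of $n^2$, so even a linear bound for conjugation would only give $O(n^3)$.

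\item \textbf{Geometry.} Helton, Klep and Vol\v{c}i\v{c} \cite{HKV} recover an indecomposable linear pencil from its determinantal hypersurfaces of large size. In \cite{BDFHMT}, determinantal sections are used to prove projectivity of quiver moduli and effective global generation.
\end{itemize}

This leaves the question of whether $n^2$ is the true order of growth for the left-right action, as it is for conjugation.

\subsection{Organisation and Results}
We answer this question for $\beta_\infty$.

\begin{theorem}\label{main}
For all $n\geq1$ and $m\geq4$, we have $n^2\leq\beta_\infty(R(n,m))\leq4n^2$.
\end{theorem}

In Section~\ref{division}, we study the inverse of $S\otimes T$ for $S$ stable and $T$ generic. The main tool is the incompressibility of Severi--Brauer varieties. In Section~\ref{separation}, this gives a tuple $W$ of linear size that singles out a given stable tuple. A first consequence is

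\begin{theorem}\label{sep}
Over any algebraically closed field, $\bsep(R(n,m))\leq4n^2$.
\end{theorem}

Separating points is not enough for Theorem~\ref{main}, since tangent vectors at the singular points of $M(n,m)$ must also be detected. In Section~\ref{recip}, we recover an arbitrary invariant from the $f_W$ by applying it, as a differential operator in $W$, to $1/f_W$. In Section~\ref{upper}, we deduce the following.

\begin{theorem}\label{effective}
Every homogeneous element of $R(n,m)$ of degree $>60m^2n^8$ is a polynomial in invariants of degree $\leq4n^2$.
\end{theorem}

\begin{theorem}\label{ample}
Let $k\geq4n$. Then $R_{jkn}=(R_{kn})^j$ for all large $j$. In particular, $\mathcal L^k$ is very ample on $M(n,m)$.
\end{theorem}

\begin{corollary}\label{quivers}
Let $Q$ be an acyclic quiver, $\alpha$ a dimension vector, and $\sigma$ an integral weight with $\sigma\cdot\alpha=0$. For every positive integer $k\geq2\sum_x|\sigma(x)|\,\alpha(x)$, the semi-invariants of weight $k\sigma$ embed the moduli space of $\sigma$-semistable representations of dimension $\alpha$ in a projective space.
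\end{corollary}

Section~\ref{lower} shows that the constants $4n^2$ and $4n$ are optimal up to a factor of $4$ when $m\geq4$. It also extends the lower bound of \cite{Mak} from $m\geq n^2$ to $m\geq4$.

\begin{theorem}\label{low}
Let $h=n$ if $m\geq4$, and let $h$ be the largest odd number $\leq n$ if $m=3$. Then $\beta_\infty(R(n,m))\geq hn$, and $\mathcal L^k$ is not very ample for $0<k<h$.
\end{theorem}

Theorem~\ref{main} follows from Theorems~\ref{effective} and~\ref{low}. We do not improve the upper bound for $\beta$ itself, because our argument does not show that the finite dimensional space $R/\C[R_{\leq4n^2}]$ is zero.

\section{Generic division algebras}\label{division}
In this section and the next, the ground field $\Bbbk$ is any algebraically closed field.

\subsection{Subfields of small transcendence degree}
Let $p$ be a prime number, unrelated to the characteristic. Let $T=(T_1,\dots,T_m)$ be a tuple of size $p$ whose entries are independent variables. Put $F=\Bbbk(T)$ and $K=F^{\PGL_p}$, where the action is by conjugation.

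We use two standard facts (see \cite{Artin} and \cite{Saltman}). First, the $K$-algebra $D\subset\Mat_{p,p}(F)$ generated by the $T_q$ is a central division algebra of degree $p$, and $D\otimes_KF=\Mat_{p,p}(F)$. Second, $F$ is the function field of the $\PGL_p$-torsor $Z$ over $K$ that corresponds to $D$.

The Severi--Brauer variety $Y$ of $D$ has dimension $p-1$. It has a point over an extension of $K$ exactly when that extension splits $D$. We need the following theorem of Karpenko.

\begin{theorem}[\cite{Kar1}, \cite{Kar2}]\label{Karpenko}
Let $Y$ be the Severi--Brauer variety of a central division algebra of prime degree over a field $K$. Then every rational map $Y\dashrightarrow Y$ over $K$ is dominant.
\end{theorem}

Let $E=F(t)$, where $t$ is a new variable.

\begin{lemma}\label{nosplit}
If $K\subseteq L\subseteq E$ is a field with $\operatorname{trdeg}_KL\leq p-2$, then $D_L=D\otimes_KL$ is a division algebra.
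\end{lemma}

\begin{proof}
Otherwise $L$ splits $D$, as $p$ is prime. An $L$-point of $Y$ lies on a closed $K$-subvariety $Y'\subset Y$ of dimension $\leq p-2$. Since $L\subseteq E$, we get a rational map $Z\times\mathbb A^1\dashrightarrow Y'$. The field $K(Y)$ splits $D$, so $Z\times\mathbb A^1$ becomes $\PGL_p\times\mathbb A^1$ over $K(Y)$, and its $K(Y)$-points are dense. One of them lies in the domain of our rational map. Composing gives a rational map $Y\dashrightarrow Y'$, which contradicts Theorem~\ref{Karpenko}.
\end{proof}

The next estimate appears in Iwamasa's work on noncommutative rank \cite[Lemma~2.5]{Iwa}. We include its short proof.

\begin{lemma}\label{rank}
Let $\Delta$ be a central division algebra of degree $p$ over a field $L$. If an operator on $\Delta$ of the form $\Phi(H)=\sum_{i=1}^sa_iHb_i$, with $a_i,b_i\in\Delta$, is nonzero, then its rank over $L$ is at least $p^2/s$.
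\end{lemma}

\begin{proof}
After decreasing $s$, we may assume that the $a_i$ are independent over $L$ and that $b_1\neq0$. Since $\Delta\otimes_L\Delta^{\rm op}=\operatorname{End}_L\Delta$, an identity $\sum_ia_idx_i=0$ for all $d\in\Delta$ forces all $x_i=0$. So the rows $(a_1d,\dots,a_sd)$ span the left vector space $\Delta^s$. Writing $(1,0,\dots,0)$ in a basis of such rows, we find $c_j,d_j$ with $\sum_{j=1}^sc_ja_id_j=\delta_{i1}$. Then $\sum_{j=1}^sc_j\Phi(d_jH)=Hb_1$, and the operator on the right has rank $p^2$.
\end{proof}

\subsection{The inverse of $S\otimes T$}
Let $S$ be a stable tuple over $\Bbbk$ of size $s\leq p/2$. By Theorem~\ref{DM}, the matrix $S\otimes T\in\Mat_{s,s}(D)$ has an inverse $G$, with blocks $G_{ij}\in D$. For $u,v\in E^s$, put
$$G(u,v)=\sum_{i,j}u_iv_jG_{ij}\in\Mat_{p,p}(E).$$

\begin{proposition}\label{invertible}
The matrix $G(u,v)$ is invertible for all nonzero $u,v\in E^s$.
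\end{proposition}

\begin{proof}
Scale $u$ and $v$ so that each has a coordinate equal to $1$. The field $L=K(u,v)$ then has transcendence degree $\leq2s-2\leq p-2$ over $K$. So $G(u,v)$ lies in the division algebra $D_L$, and it suffices to show that it is nonzero. Fix $u$, and consider the subrepresentation of $S$ over $E$ given by
$$V_1=\{v\in E^s\mid G(u,v)=0\},\qquad V_0=\{w\in E^s\mid S_qw\in V_1\text{ for all }q\}.$$
We have $V_1\neq E^s$ because $G$ is invertible. We must show that $V_1=0$.

Let $v\in V_1$ have a coordinate equal to $1$, and fix $q$. For $H\in\Mat_{p,p}(E)$, consider the derivation $\partial_H=\sum_{a,b}H_{ab}\,\partial/\partial(T_q)_{ab}$ of $E$. It satisfies $\partial_HG=-G(S_q\otimes H)G$. Applying it to the equation $G(u,v)=0$ gives
$$\Phi(H):=\sum_{j=1}^sG(u,S_qe_j)\,H\,G(e_j,v)=G(\partial_Hu,v)+G(u,\partial_Hv).$$
Each of $\partial_Hu$ and $\partial_Hv$ lies in a fixed coordinate hyperplane, so $\Phi$ has rank $\leq2s-2$ over $E$. On the other hand, $\Phi$ is the scalar extension of an operator on $D_L$ of the form in Lemma~\ref{rank}. Since $2s-2<p^2/s$, we get $\Phi=0$. This means that
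$$\sum_jG(u,S_qe_j)\otimes G(e_j,v)=0\quad\text{in }\Mat_{p,p}(E)\otimes_E\Mat_{p,p}(E).$$
Take the $(a,b)$ entry in the second factor. We find that the vector $w$ with coordinates $w_j=G(e_j,v)_{ab}$ satisfies $G(u,S_qw)=0$. This holds for every $q$, so $w\in V_0$.

Now $w$ is column $a$ of the $s\times p$ matrix obtained by applying the operator $G$ to $ve_b^T$. Hence $G$ maps $V_1\otimes E^p$ into $V_0\otimes E^p$, and so $\dim V_0\geq\dim V_1$. Stability forces $V_1=0$.
\end{proof}

\section{Separating invariants}\label{separation}

\subsection{Singling out a stable tuple}

\begin{proposition}\label{key}
Let $S$ be a stable tuple of size $s$, and let $\mathcal S$ be a finite set of stable tuples of size $\leq s$, none isomorphic to $S$. For every prime $p\geq2s$, there is a tuple $W$ of size $p$ such that
\begin{enumerate}
\item the kernels of $S\otimes W$ and of its transpose are spanned by single matrices $\phi$ and $\psi$ in $\Mat_{s,p}$, both of rank $s$;
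\item $S'\otimes W$ is invertible for every $S'\in\mathcal S$.
\end{enumerate}
\end{proposition}

\begin{proof}
These conditions on $(W,\phi,\psi)$ define a locally closed set over $\Bbbk$, so it is enough to satisfy them over $E$. Below, $S'$ ranges over $\mathcal S\cup\{S\}$. We write $s'$ for its size and $G'$ for $(S'\otimes T)^{-1}$.

If $x\in F^p$ and $v\in F^{s'}$ are nonzero, then the $s'\times p$ matrices $G'(vx^T)$ and $G'^T(vx^T)$ have rank $s'$. Indeed, their transposes send a nonzero vector $u$ to $G'(u,v)x$ and to $G'(v,u)^Tx$ respectively, and these are nonzero by Proposition~\ref{invertible}.

We may assume that $S_1\neq0$. Choose $v_0$ with $v=S_1v_0\neq0$, choose $x\neq0$, and put $\phi=(S\otimes T)^{-1}(vx^T)$. As $\phi$ has rank $s$, there is a nonzero $y\in F^p$ with $\phi y=-v_0$. Let
$$W^0=(T_1+xy^T,T_2,\dots,T_m),\qquad\Lambda=\{H\in\Mat_{p,p}(F)^m\mid(S\otimes H)\phi=0\}.$$
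Then $W^0\in\Lambda$, because $(S\otimes W^0)\phi=vx^T+S_1\phi yx^T=0$. If $\phi'$ and $\psi'$ lie in the kernels of $S'\otimes W^0$ and of its transpose, then
$$\phi'=-G'\big((S'_1\phi'y)x^T\big),\qquad\psi'=-G'^T\big((S_1'^T\psi'x)y^T\big).$$
So every nonzero element of either kernel over $F$ has rank $s'$.

Choose $W^1\in\Lambda$ such that, for every $S'$, the matrix $S'\otimes W^1$ has the largest rank that occurs in $S'\otimes\Lambda$. Put $W=W^0+t(W^1-W^0)$. Then $S'\otimes W$ has maximal rank in $S'\otimes\Lambda_E$, where $\Lambda_E=\Lambda\otimes_FE$. A nonzero element of the kernel of $S'\otimes W$, or of its transpose, can be scaled to be regular and nonzero at $t=0$. So it too has rank $s'$.

Suppose that $\phi'\neq0$ lies in the kernel of $S'\otimes W$, and choose $\psi'\neq0$ in the kernel of the transpose. For $H\in\Lambda_E$ we have $\langle\psi',(S'\otimes H)\phi'\rangle=0$, since otherwise $S'\otimes(W+\lambda H)$ would have larger rank for general $\lambda$. So the linear form $H\mapsto\langle\psi',(S'\otimes H)\phi'\rangle$ on $\Mat_{p,p}(E)^m$ equals $H\mapsto\langle\chi,(S\otimes H)\phi\rangle$ for some $\chi\in\Mat_{s,p}(E)$. By \eqref{pairing},
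$$\psi'^TS'_q\phi'=\chi^TS_q\phi\quad\text{for all }q.$$
Multiplying by a left inverse of $\psi'^T$, we get a matrix $\beta$ with $S'_q\phi'=\beta S_q\phi$ for all $q$. The $S'_q$ have no common kernel, so $\ker\phi\subseteq\ker\phi'$, and $\phi'=\alpha\phi$ for some matrix $\alpha\neq0$. Since $\phi$ is surjective, $S'_q\alpha=\beta S_q$. Thus $(\alpha,\beta)$ is a nonzero morphism $S\to S'$. It follows that $S'=S$ and that $\phi'$ is a scalar multiple of $\phi$. This proves both (1) and (2).
\end{proof}

\begin{remark}\label{primes}
We can always take $2s\leq p\leq3s$. For $s\geq13$ this follows from Nagura's theorem \cite{Nag} that $[x,6x/5]$ contains a prime when $x\geq25$. For $s\leq12$, one of $2,5,7,11,17,23,29$ works.
\end{remark}

\subsection{The bound for separation}

\begin{proof}[Proof of Theorem~\ref{sep}]
Suppose that all invariants of degree $\leq4n^2$ agree at $X$ and $Y$. By Theorem~\ref{DM}, either both tuples lie in $\mathcal N$, and we are done, or neither does. So we may assume that both are direct sums of stable tuples. Write $X\cong C\oplus X'$ and $Y\cong C\oplus Y'$, where no stable summand of $X'$ is isomorphic to one of $Y'$. For $W$ of size $4n$, the polynomial $W\mapsto f_W(C)$ is nonzero. Hence $f_W(X')$ and $f_W(Y')$ agree up to a nonzero constant factor.

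Assume that $X'$ and $Y'$ have positive size. Among their stable summands, choose one of largest size $s$, say a summand $S$ of $X'$. Proposition~\ref{key} gives a tuple $W_S$ of size $p\leq3s$ with $f_{W_S}(X')=0$ and $f_{W_S}(Y')\neq0$. Since $4n-p\geq n$, there is a tuple $W'$ of size $4n-p$ with $f_{W'}(Y')\neq0$. Then $W=W_S\oplus W'$ gives a contradiction.

Thus $Y=gXh$ for some $g,h\in\GL_n$. Put $\kappa=\det g\det h$. By \eqref{weight} and Theorem~\ref{DM}, we have $\kappa^{4n-1}=\kappa^{4n}=1$. So $\kappa=1$, and all invariants agree at $X$ and $Y$.
\end{proof}

\section{Derivatives of the reciprocal determinant}\label{recip}
We return to the field $\C$. The idea of passing from $f_W$ to $1/f_W$ is suggested by the proof of Razmyslov's bound (see \cite{Raz}, \cite{DF}). There, twisting by the sign character exchanges exterior and symmetric powers, whose generating functions are a determinant and its reciprocal.

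\subsection{An identity}
For polynomials $g,h$ on a space of matrices, let $[g,h]=\big(g(\partial/\partial z)h\big)(0)$. This bilinear pairing satisfies $[\langle a,\cdot\rangle^j,\langle b,\cdot\rangle^j]=j!\langle a,b\rangle^j$. Hence $[g\circ M^T,h]=[g,h\circ M]$ for every linear map $M$. The pairing is multiplicative over disjoint sets of variables, and $[g,g]>0$ if $g\neq0$ has real coefficients.

Let $A$ be an operator on $\Mat_{n,k}$ whose Hermitian part is positive definite. For a suitably normalised Lebesgue measure $dz$, we have the Gaussian integral
$$\int e^{\langle a,z\rangle+\langle b,\bar z\rangle-\langle\bar z,Az\rangle}\,dz=\frac{e^{\langle a,A^{-1}b\rangle}}{\det A}.$$
Expanding in $a$ and $b$ gives Wick's formula
\begin{equation}\label{wick}
\int g(z)h(\bar z)\,e^{-\langle\bar z,Az\rangle}\,dz=\frac{[g\circ A^{-1},h]}{\det A}.
\end{equation}

\begin{definition}
Fix $k,\ell\geq1$. For $\xi\in\Mat_{k,n}$, let $g_\xi$ be the polynomial $z\mapsto\det(z\xi)^\ell$ on $\Mat_{n,k}$. For $\xi,\eta\in\Mat_{k,n}$ and an operator $G$ on $\Mat_{n,k}$, put
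$$\theta_{\xi,\eta}(G)=[g_\xi\circ G,\,g_\eta].$$
This is a homogeneous polynomial of degree $\ell n$ in $G$. We let $J_{k,\ell}$ be the span of the polynomials
$$P_{W,\xi,\eta}(X)=\theta_{\xi,\eta}\big(\adj(X\otimes W)\big),$$
where $W$ ranges over the tuples of size $k$, and $\adj$ denotes the adjugate.
\end{definition}

\begin{proposition}\label{identity}
The space $J_{k,\ell}$ consists of invariants of degree $\ell n(kn-1)$, and
$$J_{k,\ell}\cdot R_{\ell n}\subseteq(R_{kn})^{\ell n}.$$
\end{proposition}

\begin{proof}
Let $f\in R_{\ell n}$. Write $\partial_q$ for the $k\times k$ matrix with entries $\partial/\partial(W_q)_{ab}$, and consider the differential operator
$$\mathcal D=f(-\eta^T\partial_1\xi,\dots,-\eta^T\partial_m\xi).$$
Put $A=X\otimes W$ and $c=\det A$. By \eqref{pairing}, applying $\mathcal D$ to $e^{-\langle\bar z,Az\rangle}$ multiplies it by $f\big((\bar z\eta)^TX(z\xi)\big)$. By \eqref{weight}, this factor is $f(X)g_\xi(z)g_\eta(\bar z)$. Now $1/c=\int e^{-\langle\bar z,Az\rangle}dz$. Differentiating under the integral sign and using \eqref{wick}, we get $\mathcal D(1/c)=f(X)\,\theta_{\xi,\eta}(A^{-1})/c$, that is,
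\begin{equation}\label{formula}
f(X)\,P_{W,\xi,\eta}(X)=c^{\ell n+1}\,\mathcal D(1/c).
\end{equation}
The computation is valid for all $(X,W)$ near $X=(I,0,\dots,0)$, $W=(I,0,\dots,0)$. Both sides of \eqref{formula} are polynomials, so it holds everywhere.

Since $\mathcal D$ has order $\ell n$, the right side is a homogeneous polynomial of degree $\ell n$ in $c$ and its partial derivatives with respect to $W$. For fixed $W$, all of these lie in $R_{kn}$. This proves the inclusion. Taking $f=(\det X_1)^\ell$ shows that $P_{W,\xi,\eta}$ is invariant.
\end{proof}

\subsection{Nonvanishing}

\begin{proposition}\label{nonzero}
If $k\geq4n$, then $J_{k,\ell}$ defines the null cone for every $\ell\geq1$.
\end{proposition}

\begin{proof}
Fix $\ell$. Since $J_{k,\ell}$ consists of invariants of positive degree, Section~\ref{nullcone} reduces us to the following claim.

\smallskip
\emph{Let $X$ be a tuple of size $n$ that is a direct sum of stable tuples of size $\leq s$, and let $k\geq3n+s$. Then there are $\xi,\eta\in\Mat_{k,n}$ and $W$ of size $k$ such that $X\otimes W$ is invertible and $\theta_{\xi,\eta}((X\otimes W)^{-1})\neq0$.}
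\smallskip

The conclusion says that $f_WP_{W,\xi,\eta}$ is nonzero at $X$, so by \eqref{weight} it depends only on the isomorphism class of $X$. We use induction on $n$. For $n=0$, all determinants are empty and $\theta=1$. For $n>0$, we may assume that $X$ has a stable summand $S$ of size exactly $s$. Write $X=S^{\oplus e}\oplus X'$, where $X'$ has size $n'=n-es$ and has no summand isomorphic to $S$.

Choose a prime $p$ with $2s\leq p\leq3s$. Let $W_S,\phi,\psi$ be given by Proposition~\ref{key}, where $\mathcal S$ is the set of stable summands of $X'$. As $\phi$ and $\psi$ have rank $s$, there are $\xi_S,\eta_S\in\Mat_{p,s}$ with $\phi\xi_S=\psi\eta_S=I$. For the same reason, some $\psi^TS_q\phi$ is nonzero. By \eqref{pairing}, we can choose a tuple $H$ with $\langle\psi,(S\otimes H)\phi\rangle=1$. Since $S\otimes W_S$ has corank one, $S\otimes(W_S+tH)$ is then invertible for small $t\neq0$, and
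\begin{equation}\label{pole}
\lim_{t\to0}\;t\,\big(S\otimes(W_S+tH)\big)^{-1}z=\langle\psi,z\rangle\,\phi .
\end{equation}

We have $k':=k-ep\geq3n'+s$. Let $W',\xi',\eta'$ satisfy the claim for $X'$ and $k'$. This is a Zariski open condition on $W'$, and $k'\geq s$. So by Theorem~\ref{DM}, we may also assume that $S\otimes W'$ is invertible. Form the block diagonal matrices
$$W(t)=(W_S+tH)^{\oplus e}\oplus W',\qquad\xi=\xi_S^{\oplus e}\oplus\xi',\qquad\eta=\eta_S^{\oplus e}\oplus\eta'.$$

Split $\Mat_{n,k}=\Mat_{es,k}\oplus\Mat_{n',k}$ by rows. Then $X\otimes W(t)=A_1(t)\oplus A_2(t)$, where $A_1(t)=S^{\oplus e}\otimes W(t)$ and $A_2(t)=X'\otimes W(t)$. The operator $A_2(0)$ is invertible. Define $\iota_\phi:\Mat_{e,e}\to\Mat_{es,k}$ by sending $\tau$ to the block matrix $(\tau_{ab}\phi)_{a,b}$ followed by $k'$ zero columns, and define $\iota_\psi$ likewise. Applying \eqref{pole} to each block shows that $tA_1(t)^{-1}\to\iota_\phi\iota_\psi^T$. The polynomial $g_\xi$ is homogeneous of degree $es\ell$ in the first $es$ rows, so
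\begin{align*}
\lim_{t\to0}\;t^{es\ell}\,\theta_{\xi,\eta}\big((X\otimes W(t))^{-1}\big)
&=\theta_{\xi,\eta}\big(\iota_\phi\iota_\psi^T\oplus A_2(0)^{-1}\big)\\
&=\big[\,g_\xi\circ(\iota_\phi\oplus A_2(0)^{-1}),\ g_\eta\circ(\iota_\psi\oplus1)\,\big].
\end{align*}

For $z\in\Mat_{n',k}$, let $z'$ consist of the last $k'$ columns of $z$. Then
$$\begin{pmatrix}\iota_\psi(\tau)\\ z\end{pmatrix}\eta=\begin{pmatrix}\tau\otimes I_s&0\\ *&z'\eta'\end{pmatrix}.$$
So the second entry in the last pairing is $(\det\tau)^{s\ell}g_{\eta'}(z')$. In the same way, the first entry is $(\det\tau)^{s\ell}g_{\xi'}\big((X'\otimes W')^{-1}z'\big)$. Hence the limit equals
$$\big[(\det\tau)^{s\ell},(\det\tau)^{s\ell}\big]\cdot\theta_{\xi',\eta'}\big((X'\otimes W')^{-1}\big)\neq0 .$$
Thus $W(t)$ satisfies the claim for small $t\neq0$.
\end{proof}

\section{Upper bounds}\label{upper}
Let $r\leq mn^2$ be the Krull dimension of $R$. The following lemma is standard (see \cite{DK}).

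\begin{lemma}\label{CM}
Suppose that a subspace $J\subseteq R_e$ defines the null cone. Then $R$ is generated as a $\C[J]$-module in degrees $\leq re$. In particular, $R_d=J\cdot R_{d-e}$ for $d>re$.
\end{lemma}

\begin{proof}
By Noether normalisation, $J$ contains a homogeneous system of parameters. The ring $R$ is Cohen--Macaulay \cite{HR}, so it is free over the subalgebra that they generate. If $d_1,d_2,\dots$ are the degrees of a homogeneous basis, then the Hilbert series of $R$ is $\sum_it^{d_i}/(1-t^e)^r$. This rational function has degree $\leq-r$ by \cite{Knop}, so each $d_i\leq re$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{effective}]
Put $k=4n$ and $B=\C[R_{\leq kn}]$. By Theorem~\ref{DM} and Lemma~\ref{CM}, the $B$-module $R$ is generated by the $R_{jn}$ with $j\leq rk$. Let
$$\ell=(r+k)k,\qquad a_0=\ell/k,\qquad b_0=\lfloor\ell/(k-1)\rfloor.$$
Let $J$ be the span of the products $Pu^{a_0}v^{b_0}$ with $P\in J_{k,\ell}$, $u\in R_{kn}$ and $v\in R_{(k-1)n}$. It defines the null cone, by Theorem~\ref{DM} and Proposition~\ref{nonzero}.

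Let $f\in R_{jn}$ with $j\leq rk$. Since $\ell-j\geq k^2$, we can write $\ell-j=ak+b(k-1)$ with $0\leq a\leq a_0$ and $0\leq b\leq b_0$. Then $fu^av^b\in R_{\ell n}$, so $Pfu^av^b\in B$ by Proposition~\ref{identity}. It follows that $Jf\subseteq B$, and hence that $JR\subseteq B$.

By Lemma~\ref{CM}, $B$ contains $R_d$ for $d>re$, where $e$ is the degree of the elements of $J$. As $m\geq2$, we have $k\leq2mn^2$, so $\ell\leq12mn^3$. Therefore
$$e\leq\ell n(kn-1)+2\ell n\leq5\ell n^3\leq60mn^6,$$
and $re\leq60m^2n^8$.
\end{proof}

\begin{remark}
For $m\geq n^2$, Weyl's polarisation theorem (see \cite[Section~7.1]{KP}) says that $R(n,m)_d$ is spanned by the $\GL_m$-translates of $R(n,n^2)_d$. So the conclusion of Theorem~\ref{effective} holds in all degrees $>60n^{12}$, whatever $m$ is.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ample}]
Put $B=\C[R_{kn}]$ and $R'=\bigoplus_jR_{jkn}$. By Theorem~\ref{DM} and Lemma~\ref{CM}, the $B$-module $R'$ is generated by the $R_{jkn}$ with $j\leq r$. Let $J$ be the span of the products $Pu^r$ with $P\in J_{k,rk}$ and $u\in R_{kn}$. For $f\in R_{jkn}$ with $j\leq r$, Proposition~\ref{identity} gives $Pfu^{r-j}\in B$. Hence $JR'\subseteq B$. By Proposition~\ref{nonzero}, $J$ defines the null cone, and its degree is divisible by $kn$. So Lemma~\ref{CM} shows that $B$ and $R'$ agree in all large degrees. In particular $M(n,m)=\operatorname{Proj}R'=\operatorname{Proj}B$, which is a closed subvariety of the projective space of $R_{kn}^*$.
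\end{proof}

\begin{proof}[Proof of Corollary~\ref{quivers}]
Put $n=\frac12\sum_x|\sigma(x)|\alpha(x)$. If $n=0$, the moduli space is a point. In general it is the $\operatorname{Proj}$ of $\bigoplus_j\operatorname{SI}(Q,\alpha)_{j\sigma}$, by \cite{King}. It is shown in \cite{DM} that for suitable $m$ there is a surjective homomorphism from $R(n,m)$ to this ring that takes degree $jn$ to weight $j\sigma$. Now apply Theorem~\ref{ample}.
\end{proof}

\section{Lower bounds}\label{lower}
We construct a tangent vector that is not detected by invariants of degree $<hn$. The alternating expression below is of the kind that occurs in Kuzmin's lower bound for the Nagata--Higman theorem (see \cite{DF}).

\begin{proof}[Proof of Theorem~\ref{low}]
Let $\mu=\min(m,4)$, and write $E_{i,j}$ for the matrix units. For $t=(t_1,\dots,t_h)$, define $X(t,\epsilon)$ by starting from the tuple
$$\Big(I,\ \sum_{i=1}^ht_iE_{i,i},\ \sum_{i=1}^{h-1}E_{i,i+1},\ 0,\dots,0\Big)$$
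of size $n$ and adding $\epsilon E_{h,1}$ to its entry in position $\mu$. For $f\in R$, write $f(X(t,\epsilon))=f_0(t)+\epsilon f_1(t)+\cdots$. The invariant $f$ is unchanged by simultaneous conjugation, so $f_0$ does not change if we delete the strictly upper triangular entries. Hence $f_0$ is a symmetric polynomial.

Let $\lambda$ be the linear form on $\C[t]$ that sends $\prod_it_i^{\pi(i)-1}$ to $\sgn\pi$ for each permutation $\pi$ of $\{1,\dots,h\}$, and that vanishes on all other monomials. An alternating polynomial is divisible by the Vandermonde determinant, which has degree $\binom h2$. So $\lambda(ab)=a(0)\lambda(b)$ whenever $a$ is symmetric. Therefore $\delta(f):=\lambda(f_1)$ satisfies
\begin{equation}\label{leibniz}
\delta(fg)=f_0(0)\,\delta(g)+\delta(f)\,g_0(0).
\end{equation}

We compute $\delta(f_W)$ for $W$ of size $k$ with $W_1=I$. The matrix $X(t,0)\otimes W$ is block upper bidiagonal. Its first $h$ diagonal blocks are $B_i=I+t_iW_2$, and the others are identity matrices. The coefficient of $\epsilon$ in $\det(X(t,\epsilon)\otimes W)$ is thus
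$$(-1)^{h-1}\Big(\prod_{i=1}^h\det B_i\Big)\tr\big(B_1^{-1}W_3B_2^{-1}W_3\cdots W_3B_h^{-1}W_\mu\big).$$
The product of determinants is symmetric in $t$ and has constant term $1$. Expanding the $B_i^{-1}$ as power series, we get
\begin{equation}\label{alt}
\delta(f_W)=\pm\sum_\pi\sgn(\pi)\tr\big(W_2^{\pi(1)-1}W_3W_2^{\pi(2)-1}W_3\cdots W_3W_2^{\pi(h)-1}W_\mu\big).
\end{equation}

The right side is alternating in $I,W_2,\dots,W_2^{h-1}$. For $k<h$ these matrices are linearly dependent, so $\delta(f_W)=0$. The same holds whenever $W_1$ is invertible, since $f_W=(\det W_1)^nf_{W_1^{-1}W}$, and then for all $W$ by continuity. By \eqref{leibniz}, $\delta$ vanishes on the subalgebra generated in degrees $<hn$.

For $k=h$, let $W$ be the upper left $h\times h$ corner of $X(w,1)$, where $w_1,\dots,w_h$ are distinct. If $\mu=4$, the sum in \eqref{alt} is the Vandermonde determinant of the $w_i$. If $\mu=3$, it is the sum of the Vandermonde determinants of the $h$ cyclic shifts of $w$, and these are equal because $h$ is odd. In both cases $\delta(f_W)\neq0$. Since $\det X_1=1$ on our family, $\delta\big(f_W(\det X_1)^j\big)\neq0$ for all $j\geq0$.

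So the subalgebra generated in degrees $<hn$ contains no $R_{jn}$ with $j\geq h$, and $\beta_\infty(R)\geq hn$. If $\mathcal L^k$ were very ample for some $0<k<h$, then $R_{jkn}=(R_{kn})^j$ for large $j$, a contradiction.
\end{proof}

\begin{remark}
On the open subset of $M(n,m)$ where the span of $X_1,\dots,X_m$ contains an invertible matrix, $\mathcal L^k$ already gives an embedding for $k\geq n$. Indeed, we may assume that $\sum_qw_qX_q=I$. Take $W_q=w_qI$, and take $\xi=\eta$ real of rank $n$. Then $P_{W,\xi,\eta}(X)=[g_\xi,g_\xi]>0$. So the proof of Theorem~\ref{ample} produces $g\in B$ with $g(X)\neq0$ and $B[1/g]=R'[1/g]$. The tangent vector $\delta$ is based at a point of this open set, so for $m\geq4$ the threshold there is exactly $n$. We do not know whether the same is true on all of $M(n,m)$.
\end{remark}

\end{document}
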